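\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\V}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dg}{\mathfrak D}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tp}{\mathscr T^{(m)}_{A,K}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$}

\begin{document}

\title[Trace formulae and functions with bounded $m$th derivative]{Trace formulae for perturbations of class $\bS_m$ and functions with bounded $m$th derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

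\begin{abstract}
Let $A$ and $K$ be self-adjoint operators with $K\in\bS_m$, $m\ge1$, and let $f$ be any real function with $f^{(m)}\in L^\infty(\R)$. We prove that the eigenvalues of the $m$th Taylor remainder of $f(A+K)$, taken in order of decreasing modulus, form a convergent series with sum $\int f^{(m)}\eta_m$, where $\eta_m$ is the spectral shift function of order $m$. The condition on $f$ cannot be weakened. In particular, the Lifshits--Krein, Koplienko and Potapov--Skripka--Sukochev formulae hold for every individual triple $(f,A,K)$ for which the remainder is of trace class.

We also extend the general trace formula of Aleksandrov and Peller, and we obtain the endpoint weak type estimate for multiple operator integrals of divided differences of every order.
\end{abstract}

\maketitle

\section{\bf Introduction}

Our aim is to prove the trace formulae for perturbations of class $\bS_m$ under the single assumption that makes their right-hand sides meaningful, namely $f^{(m)}\in L^\infty$.

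Let $A$ be a self-adjoint operator, possibly unbounded, and let $K$ be a self-adjoint operator in $\bS_m$. Put $A_t=A+tK$ and
\begin{equation}\label{taylor}
\Tp f=f(A+K)-\sum_{k=0}^{m-1}\frac1{k!}\frac{d^k}{dt^k}f(A_t)\Big|_{t=0}.
\end{equation}
There is a real function $\eta_m\in L^1(\R)$ such that
\begin{equation}\label{tf}
\tr\big(\Tp f\big)=\int_\R f^{(m)}(x)\eta_m(x)\,dx
\end{equation}
for all $f\in C_c^\infty(\R)$. This is due to Lifshits and Krein \cite{Kr} for $m=1$, to Koplienko \cite{Ko} for $m=2$, and to Potapov, Skripka and Sukochev \cite{PSS} for $m\ge3$.

For $m=1$, Farforovskaya \cite{F} found a Lipschitz function for which $f(A+K)-f(A)\notin\bS_1$. Peller \cite{Pe2} proved that \eqref{tf} holds for all pairs $(A,K)$ exactly when $f$ is operator Lipschitz.

For $m\ge2$, the boundedness of $f^{(m)}$ again fails to put the remainder in $\bS_1$, see \cite{CLPST,PSST}. Formula \eqref{tf} was extended to the Besov class $B^m_{\infty1}(\R)$ by Peller \cite{Pe1} for $m=2$ and by Aleksandrov and Peller \cite{AP} for all $m$. In \cite{AP} it is a special case of a general formula that involves an arbitrary finite measure $\mu$. Larger classes of functions were found in \cite{CLSS,CCGP1} for $m=2$, and in \cite{CCGP2} for all $m$ and a modified remainder. The determination of the optimal class for $m\ge2$ is recorded as open in \cite{CCGP2}.

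In \S\,6 we show that for {\it every} real $f$ with $f^{(m)}\in L^\infty$,
\begin{equation}\label{pv}
\lim_{n\to\infty}\sum_{j=1}^n\lambda_j\big(\Tp f\big)=\int_\R f^{(m)}(x)\eta_m(x)\,dx,
\end{equation}
where the eigenvalues $\lambda_j$ are listed in order of decreasing modulus. Thus the only thing that can go wrong in \eqref{tf} is absolute convergence. If the remainder is of trace class for one particular pair $(A,K)$, then \eqref{tf} holds for that pair. As far as we know, both statements are new even for $m=1$. In \S\,7 we extend the general formula of \cite{AP} and check that the condition $f^{(m)}\in L^\infty$ is necessary.

The main tool is an endpoint estimate proved in \S\,5: multiple operator integrals of the $m$th divided difference of $f$ map $\bS_{p_1}\times\dots\times\bS_{p_m}$ into the weak trace class $\bS_{1,\infty}$ if $\sum1/p_i=1$. For $m=1$ this is a theorem of Caspers, Potapov, Sukochev and Zanin \cite{CPSZ}, which was conjectured by Nazarov and Peller \cite{NP}. For $m\ge2$ it is Problem 1 of \cite{CSZ}, solved there for $|x|x^{m-1}$ and its smooth modifications; see also \cite{CR} for the growth of the constants near the endpoint. For \eqref{pv} we need a stronger estimate, which also bounds the partial sums of eigenvalues.

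Several ideas are borrowed. The splitting into a finite rank part and a Hilbert--Schmidt part is used in \cite{NP}. The weak type method for martingales is that of Cuculescu \cite{Cu}, Randrianantoanina \cite{Ra}, and Parcet and Randrianantoanina \cite{PR}. Tian \cite{Ti} recently combined it with adjacent dyadic grids to treat linear Schur multipliers. Our handling of products by means of Rademacher averages is close to that of \cite{DLMV}. The trace in \eqref{pv} is modelled on the classical $A$-integral; for related uses of partial sums of eigenvalues see \cite{Ka}.

In \S\,2 we construct this trace, in \S\,3 we recall multiple operator integrals, and \S\,4 contains the martingale estimates. Hilbert spaces are separable. For an operator $X$, we write $\|X\|_p$ for its $\bS_p$ norm and $s_n(X)$ for its singular values, and we put $\|X\|_{1,\infty}=\sup_n ns_n(X)$. Unless otherwise stated, constants $C$ depend only on $m$ and on the Schatten exponents.

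\section{\bf The principal value trace}

For $X\in\bS_2$ and $t>0$, put
$$
[X]_t=\inf\big\{|\tr F|+\sqrt t\,\|X-F\|_2:\ \rank F\le t\big\},\qquad \|X\|_\V=\sup_{t>0}[X]_t .
$$
Let $\V$ be the set of operators $X$ with $\|X\|_\V<\infty$.

\begin{lem}\label{V}
{\rm(i)} $\|X\|_2\le\|X\|_\V\le2\|X\|_1$ and $\|X\|_{1,\infty}\le3\|X\|_\V$.

{\rm(ii)} The functional $\|\cdot\|_\V^{2/3}$ is subadditive and lower semicontinuous on $\bS_2$. The space $\V$ is complete.

{\rm(iii)} Suppose that for each $t>0$ we can write $X=F+Y+Z$ with $\rank F\le2t$ and $|\tr F|+\|Y\|_\V+\sqrt t\|Z\|_2\le1$. Then $\|X\|_\V\le2$.

{\rm(iv)} $\|X\oplus0\|_\V\le\|X\|_\V\le2\|X\oplus0\|_\V$.

{\rm(v)} $|\tr G|\le\sqrt2\,\|G\|_\V$ for operators $G$ of finite rank.
\end{lem}

\Pf (i) Let $t\uparrow1$ to get the first inequality. For the second, let $F$ be the sum of the first $\lfloor t\rfloor$ terms of the Schmidt expansion of $X$; then $\|X-F\|_2^2\le\|X\|_1^2/t$. The third follows from $s_{2n}(X)\le n^{-1/2}\|X-F\|_2$, which holds if $\rank F\le n$.

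(ii), (iii) For $0<w<1$ we have
$$
[X+Y]_t\le w^{-1/2}[X]_{wt}+(1-w)^{-1/2}[Y]_{(1-w)t}.
$$
The choice $w=1/2$ gives (iii). Taking $w$ and $1-w$ proportional to $\|X\|_\V^{2/3}$ and $\|Y\|_\V^{2/3}$ gives subadditivity. Each $[\,\cdot\,]_t$ is continuous on $\bS_2$, which gives semicontinuity and, by (i), completeness.

(iv) The first inequality is clear. Let $X\oplus0=F+Z$ with $\rank F\le t$. The second diagonal block of $F$ has rank at most $t$ and is a block of $-Z$, so its trace is at most $\sqrt t\|Z\|_2$ in modulus. Now compress to the first summand.

(v) If $\rank G$ and $\rank F$ are at most $t$, then $|\tr(G-F)|\le\sqrt{2t}\|G-F\|_2$. \bl

\medskip

Let $\V_0$ be the closure in $\V$ of the finite rank operators. By (v), the trace extends to a continuous linear functional $\Tr$ on $\V_0$, which we call the {\it principal value trace}. By (i), $\bS_1\subset\V_0$ and $\Tr=\tr$ on $\bS_1$.

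\begin{thm}\label{eig}
Let $X\in\V_0$ be self-adjoint, with eigenvalues $\lambda_j$ listed with multiplicities so that $|\lambda_j|=s_j(X)$. Then $\lambda_j=o(1/j)$ and $\sum_{j\le n}\lambda_j\to\Tr X$.
\end{thm}

\Pf Given $\e>0$, choose $G$ of finite rank with $\|X-G\|_\V<\e$. For $n\ge\rank G$ we can then write $X=F+Z$, where $\rank F\le2n$, $\|Z\|_2\le\e/\sqrt n$ and $|\tr F-\Tr X|\le3\e$. Hence $s_{3n}(X)\le\e/n$, and so $\lambda_j=o(1/j)$.

Let $P_n$ be the projection onto the span of the first $n$ eigenvectors, and let $P$ be the projection onto the sum of the ranges of $P_n$ and $F$. Then
$$
|\tr PX-\tr F|=|\tr PZ|\le\sqrt3\,\e,\qquad|\tr(P-P_n)X|\le2n\,s_{n+1}(X)\to0 .
$$
Since $\tr P_nX=\sum_{j\le n}\lambda_j$, the result follows. \bl

\section{\bf Multiple operator integrals}

Let $W^m_\infty$ be the class of functions $f\in C^{m-1}(\R)$ such that $f^{(m-1)}$ is Lipschitz. We say that $f_n\to f$ {\it boundedly} if $\sup_n\|f_n^{(m)}\|_\infty<\infty$ and $f_n^{(m)}\to f^{(m)}$ almost everywhere. Every $f\in W^m_\infty$ is the bounded limit of the $C_c^\infty$ functions
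\begin{equation}\label{appr}
f_n(x)=\chi(x/n)\,(f*\varphi_{1/n})(x).
\end{equation}
Here $\chi\in C_c^\infty$ is real and equals $1$ near $0$, and $\varphi_\delta$ is a standard nonnegative mollifier. Indeed, the bound on $f_n^{(m)}$ follows from $f^{(m-j)}(x)=O(1+|x|^j)$.

Off the diagonal $\{x_0=\dots=x_m\}$, the divided difference $\dg^mf(x_0,\dots,x_m)$ is continuous and equals the integral of $f^{(m)}$ against a nonnegative B-spline of mass $1/m!$. So bounded convergence of $f_n$ implies pointwise convergence of $\dg^mf_n$ off the diagonal. On the diagonal we let $\dg^mf$ be $f^{(m)}/m!$ where this derivative exists, and $0$ elsewhere.

\begin{lem}\label{four}
Let $\Delta$ be a bounded interval and let $\theta\in C_c^\infty(\Delta^{m+1})$. Suppose that, for some $s$, we have $x_{s-1}\ne x_s$ on the support of $\theta$. Then for $f\in W^m_\infty$,
$$
(\theta\,\dg^mf)(x)=\int_{\R^{m+1}}e^{i\xi\cdot x}d\sigma(\xi),\qquad\int(1+|\xi|)^{1/4}d|\sigma|(\xi)\le C_{\theta,\Delta}\|f^{(m)}\|_{L^2(\Delta)} .
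$$
\end{lem}

\Pf Subtracting a polynomial of degree $m-1$, we may assume that $f^{(m-1)}$ agrees on $\Delta$ with a function $g$ such that $\|g\|_{L^2}+\|g'\|_{L^2}\le C_\Delta\|f^{(m)}\|_{L^2(\Delta)}$. By the Cauchy--Schwarz inequality, $\int(1+|\xi|)^{1/4}|\hat g(\xi)|\,d\xi$ obeys a bound of the same form.

On $\Delta^m$, the function $\dg^{m-1}f(y)$ is the integral of $g(\sum\tau_iy_i)$ over the simplex, so it has a representation of the required kind. Finally, $\theta\,\dg^mf$ is the product of the $C_c^\infty$ function $\theta/(x_s-x_{s-1})$ and a difference of two divided differences of order $m-1$, and the weight $(1+|\xi|)^{1/4}$ is submultiplicative. \bl

\medskip

Let $A_0,\dots,A_m$ be self-adjoint operators with spectral measures $E_0,\dots,E_m$, and let $\phi$ be a bounded Borel function on $\R^{m+1}$. (Here and in \S\,5 the subscripts are just labels.) For $K_i$ of finite rank, the operator
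$$
T^{A_0,\dots,A_m}_\phi(K_1,\dots,K_m)=\int\!\cdots\!\int\phi\,dE_0(x_0)K_1\,dE_1(x_1)\cdots K_m\,dE_m(x_m)
$$
has an elementary meaning. If $K_i=(\cdot,v_i)u_i$, integrate $\phi$ against the complex measures $(E_i(\cdot)u_{i+1},v_i)$, $0<i<m$. Then use the result as the symbol of a double operator integral of $(\cdot,v_m)u_1$. This gives an operator in $\bS_2$, and {\it bounded pointwise convergence of symbols implies convergence in $\bS_2$}. For symbols in the integral projective tensor product it agrees with the definition in \cite[\S\,3]{AP}.

We shall use the following standard facts, see \cite[\S\S\,3, 5]{AP} and \cite{ST}. For $f\in C_c^\infty$ and $B=A+K$,
\begin{gather}
\frac1{k!}\frac{d^k}{dt^k}f(A+tK)\Big|_{t=0}=T^{A,\dots,A}_{\dg^kf}(K,\dots,K),\label{der}\\
T^{\dots,B,\dots}_{\dg^kf}(K,\dots,K)-T^{\dots,A,\dots}_{\dg^kf}(K,\dots,K)=T^{\dots,B,A,\dots}_{\dg^{k+1}f}(K,\dots,K).\label{pert}
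\end{gather}
If $f$ is Lipschitz and $K\in\bS_2$, then $f(B)-f(A)=T^{B,A}_{\dg f}(K)=T^{A,B}_{\dg f}(K)$. Also, $\|T^{B,A}_\phi(K)\|_2\le\sup|\phi|\,\|K\|_2$.

From now on, the exponents $p_i$ are as follows: $p_1=1$ if $m=1$, and otherwise $1<p_i<\infty$ with $\sum_{i=1}^m1/p_i=1$.

\section{\bf Martingale estimates}

In this section $A$ is a Hermitian matrix with spectral measure $E$. Let $\cP_0,\dots,\cP_N$ be partitions of $\R$ into intervals, each of which refines the next. Put
$$
\cE_kX=\sum_{I\in\cP_k}E(I)XE(I),\qquad d_k=\cE_k-\cE_{k-1}\quad(1\le k\le N).
$$
The ranges $\cM_k$ of the $\cE_k$ are increasing algebras, and $\cE_k$ is the trace preserving conditional expectation onto $\cM_k$. The $d_k$ are mutually orthogonal projections in $\bS_2$. They commute with left and right multiplication by elements of $\cM_{k-1}$, and $\tr d_kX=0$.

Let $\cZ_k$ be the set of matrices $a(A)$, where $|a|\le1$ and $a$ is constant on each interval of $\cP_{k-1}$. These are contractions in the centre of $\cM_{k-1}$. The symbol $\int d\omega$ denotes an average over a finite probability space.

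\begin{thm}\label{model}
Suppose that $a_{k,i}=a_{k,i}(\omega)\in\cZ_k$ and $\int a_{k,0}\cdots a_{k,m}\,d\omega=0$ for each $k$. Then
$$
\Big\|\sum_{k=1}^N\int a_{k,0}(\cE_kK_1)a_{k,1}\cdots(\cE_kK_m)a_{k,m}\,d\omega\Big\|_\V\le C\prod_{i=1}^m\|K_i\|_{p_i}.
$$
\end{thm}

Let $\e_k$ be independent random signs, and put $\|\{Y_k\}\|_{R_p}=(\mathbb E\|\sum\e_kY_k\|_p^2)^{1/2}$. We use two known results. By the noncommutative Khintchine inequality \cite{LP}, we can write $Y_k=Y_k'+Y_k''$ with
\begin{equation}\label{kh}
\tr\Big(\sum Y_k'Y_k'^*\Big)^{1/2}+\tr\Big(\sum Y_k''^*Y_k''\Big)^{1/2}\le C\|\{Y_k\}\|_{R_1}.
\end{equation}
The noncommutative Stein inequality \cite{PX}, combined with the Khintchine inequalities, gives
\begin{equation}\label{st}
\|\{\cE_kY_k\}\|_{R_p}\le C\|\{Y_k\}\|_{R_p},\qquad1<p<\infty.
\end{equation}

We also need Cuculescu's projections. Let $G\ge0$, $\tr G=1$, $G_k=\cE_kG$ and $t>0$. Put $q_{-1}=I$. For $0\le k\le N$, let $e_k$ be the spectral projection of $q_{k-1}G_kq_{k-1}$ for $(1/t,\infty)$, and put $q_k=q_{k-1}-e_k$. Then $e_k,q_k\in\cM_k$, the $e_k$ are mutually orthogonal, and
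\begin{equation}\label{cuc}
\begin{gathered}
q_{k-1}G_kq_{k-1}=q_kG_kq_k+e_kG_ke_k,\qquad\|q_kG_kq_k\|\le1/t,\\
\rank(I-q_N)\le t\sum_k\tr e_kG\le t.
\end{gathered}
\end{equation}

Theorem \ref{model} rests on two lemmas. The first is the argument of \cite{Ra,PR}, together with the remark that the finite rank part has zero trace.

\begin{lem}\label{L1}
Let $a_k(\omega),b_k(\omega)\in\cZ_k$ and $TK=\sum_k\int a_k(d_kK)b_k\,d\omega$. Then $\|TK\|_\V\le C\|K\|_1$, and $\|TK\|_p\le C\|K\|_p$ for $1<p<\infty$.
\end{lem}

\Pf The map $T_kX=\int a_kXb_k\,d\omega$ is a contraction on $\bS_1$ and on $\bS_2$. It commutes with $d_k$ and with multiplication by elements of $\cM_{k-1}$. For the first estimate we may assume that $K=G$ is as above. With $g_k=q_kG_kq_k$, we have
$$
d_kG=\big[(I-q_{k-1})d_kG+q_{k-1}(d_kG)(I-q_{k-1})\big]+d_k(e_kG_ke_k)+d_kg_k .
$$
Applying $T_k$ and summing, we get $TG=F+Y+Z$. Since $I-q_{k-1}\le I-q_N$, we have $\rank F\le2t$. Each summand of $F$ lies in the range of $d_k$, so $\tr F=0$. Also, $\|Y\|_1\le2\sum\tr e_kG\le2$.

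Next, $\cE_{k-1}g_k=g_{k-1}-\cE_{k-1}(e_kG_ke_k)$, whence
$$
\|d_kg_k\|_2^2=\|g_k\|_2^2-\|\cE_{k-1}g_k\|_2^2\le\|g_k\|_2^2-\|g_{k-1}\|_2^2+\frac2t\tr e_kG .
$$
By orthogonality, $\|Z\|_2^2\le\|g_N\|_2^2+2/t\le3/t$. Lemma \ref{V}(iii) now gives the first estimate.

Thus $T$ is of weak type $(1,1)$. It is also a contraction on $\bS_2$, and its adjoint has the same form. The second estimate follows by Marcinkiewicz interpolation and duality. \bl

\begin{lem}\label{L2}
For arbitrary matrices $Y_k$, we have $\|\sum_kd_kY_k\|_\V\le C\|\{Y_k\}\|_{R_1}$.
\end{lem}

\Pf Using \eqref{kh} and passing to adjoints, we reduce to proving the bound $C$ when $G=(\sum Y_kY_k^*)^{1/2}$ has trace $1$. Then $Y_k=G^{1/2}U_k$ with $\sum\|U_k\|_2^2=1$. Write
$$
d_kY_k=(I-q_{k-1})d_kY_k+d_k(e_kY_k)+d_k(q_kY_k)
$$
and sum over $k$ to get $F+Y+Z$. As before, $\rank F\le t$ and $\tr F=0$. Furthermore,
$$
\|Y\|_1\le2\sum\|e_kG^{1/2}\|_2\|U_k\|_2\le2 .
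$$
If $X\in\cM_k$, then $\|X^*q_kG^{1/2}\|_2^2=\tr X^*q_kG_kq_kX\le\|X\|_2^2/t$. By duality, $\|\cE_k(q_kY_k)\|_2^2\le\|U_k\|_2^2/t$. Hence $\|Z\|_2^2\le1/t$ by orthogonality, and Lemma \ref{V}(iii) applies. \bl

\medskip

{\bf Proof of Theorem \ref{model}.} Substitute $\cE_k=\cE_{k-1}+d_k$ and expand. The matrices $\cE_{k-1}K_i$ commute with $\cZ_k$, so the term that contains no $d_k$ vanishes by the hypothesis. For $m=1$, Lemma \ref{L1} finishes the proof. Let $m\ge2$.

We first estimate products. Let $Z_k\in\cM_k$, $1<p,q<\infty$ and $1/r=1/p+1/q\le1$. By Lemma \ref{L1}, $\|\sum\pm d_kK\|_p\le C\|K\|_p$. If $\{\e_k'\}$ is an independent copy of $\{\e_k\}$, then
$$
\sum\e_k(d_kK)Z_k=\mathbb E'\Big(\sum\e_k\e_k'd_kK\Big)\Big(\sum\e_k'Z_k\Big).
$$
Therefore $\|\{(d_kK)Z_k\}\|_{R_r}\le C\|K\|_p\|\{Z_k\}\|_{R_q}$. It follows that, with $Y_k=(K-d_kK)Z_k$,
\begin{equation}\label{para}
(\cE_{k-1}K)Z_k=\cE_kY_k,\qquad\|\{Y_k\}\|_{R_r}\le C\|K\|_p\|\{Z_k\}\|_{R_q}.
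\end{equation}
If $r>1$, then by \eqref{st} the sequence $\{(\cE_{k-1}K)Z_k\}$ obeys the same bound. All this also holds for multiplication on the right. By induction we obtain:

\smallskip
$(*)$ {\it Consider a product of fewer than $m$ factors $d_kK_i$ or $\cE_{k-1}K_i$, with distinct indices $i$ and with at least one factor of the first kind. Its $R_r$ norm is at most $C\prod\|K_i\|_{p_i}$, where $1/r=\sum1/p_i$ and $i$ runs over the indices present.}
\smallskip

Take a term of the expansion that contains at least two differences, and fix $\omega$. Move all the $a_{k,i}$ next to the differences. By Lemma \ref{L1}, this amounts to replacing the corresponding $K_i$ by matrices $K_i'$ with $\|K_i'\|_{p_i}\le C\|K_i\|_{p_i}$. The $k$th summand is then a product $U_kV_k$ in which both factors contain a difference. Since
$$
\sum U_kV_k=\mathbb E\Big(\sum\e_kU_k\Big)\Big(\sum\e_kV_k\Big),
$$
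H\"older's inequality and $(*)$ bound its trace norm by $C\prod\|K_i\|_{p_i}$. This bound survives averaging in $\omega$.

Now take the term whose only difference is in position $s$. Move all the $a_{k,i}$ next to $d_kK_s$ and perform the average in $\omega$ there. By Lemma \ref{L1}, the term becomes $\sum X_k$, where
$$
X_k=(\cE_{k-1}K_1)\cdots(d_kK_s')\cdots(\cE_{k-1}K_m),\qquad\|K_s'\|_{p_s}\le C\|K_s\|_{p_s}.
$$
Observe that $X_k=d_kX_k$. Apply \eqref{para} with $r=1$ to the first factor if $s>1$, and its right-hand version to the last factor if $s=1$. Together with $(*)$, this gives $X_k=\cE_kY_k$ with $\|\{Y_k\}\|_{R_1}\le C\prod\|K_i\|_{p_i}$. Hence $X_k=d_kY_k$, and Lemma \ref{L2} applies. \bl

\section{\bf A weak type estimate for multiple operator integrals}

\begin{thm}\label{weak}
Let $f\in W^m_\infty$ and let $A_0,\dots,A_m$ be self-adjoint operators. Then $X=T^{A_0,\dots,A_m}_{\dg^mf}(K_1,\dots,K_m)$ extends by continuity to all $K_i\in\bS_{p_i}$, and
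$$
\|X\|_{1,\infty}\le C\|f^{(m)}\|_\infty\prod_{i=1}^m\|K_i\|_{p_i}.
$$
If $A_0=A_m$, the same bound holds for $\|X\|_\V$.
\end{thm}

\Pf Let $\|f^{(m)}\|_\infty\le1$. By lower semicontinuity on $\bS_2$, it suffices to prove the estimates for $K_i$ of finite rank.

{\it Step 1. Reduction to matrices.} The diagonal contributes to $X$ the operator
\begin{equation}\label{diag}
\sum_\lambda\dg^mf(\lambda,\dots,\lambda)\,E_0(\{\lambda\})K_1E_1(\{\lambda\})\cdots K_mE_m(\{\lambda\}).
\end{equation}
By H\"older's inequality, its trace norm is at most $\prod\|K_i\|_{p_i}$. So we may replace $\dg^mf$ by the function $\phi$ that equals $\dg^mf$ off the diagonal and $0$ on it.

Put $A=A_0\oplus\dots\oplus A_m$ and place $K_i$ in the block $(i-1,i)$. The resulting integral, in which all the spectral measures are that of $A$, has $X$ as its only nonzero block. If $A_0=A_m$, omit the last summand and place $K_m$ in the block $(m-1,0)$; the result is then $X\oplus0$. By Lemma \ref{V}(i),(iv), it suffices to estimate $\|X\|_\V$ when all the $A_i$ equal $A$.

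Choose Borel functions $\psi_n$ with finitely many values such that $\psi_n(x)\to x$ for all $x$. Then $\phi(\psi_n(x_0),\dots,\psi_n(x_m))\to\phi(x)$ boundedly and pointwise, so the integrals for $\psi_n(A)$ converge to $X$ in $\bS_2$. Each of them lives on a finite-dimensional subspace that reduces $\psi_n(A)$ and all the $K_i$. Hence we may assume that $A$ is a matrix.

{\it Step 2. Localization.} Choose $\rho_1,\dots,\rho_m\in C_c^\infty(\R^m)$ such that $u_s\ne0$ on the support of $\rho_s$ and $\sum_{n\in\mathbb Z}\sum_s\rho_s(2^{-n}u)=1$ for $u\ne0$. Choose $\gamma\in C_c^\infty(\R)$ with $\sum_{l\in\mathbb Z}\gamma(x-l)=1$. The functions
$$
\theta_{n,l,s}(x)=\gamma(2^{-n}x_0-l)\,\rho_s\big(2^{-n}(x_1-x_0),\dots,2^{-n}(x_m-x_{m-1})\big)
$$
form a locally finite partition of unity off the diagonal. The support of $\theta_{n,l,s}$ lies in $J^{m+1}$, where $J=2^n(l-c,l+c)$ and $c$ is a constant.

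Consider the three dyadic systems of intervals $2^n([0,1)+l+(-1)^n\alpha)$, $\alpha\in\{0,\frac13,\frac23\}$. It is well known that each bounded interval $J$ lies in an interval $I$ of one of these systems with $|I|\le6|J|$. Assign such an $I$ to each pair $(n,l)$. Let $\phi_I$ be the sum of the functions $\theta_{n,l,s}\,\dg^mf$ assigned to $I$; their number is bounded. Then $\phi=\sum\phi_I$, and each $\phi_I$ is continuous and vanishes on the diagonal and outside $I^{m+1}$. By Lemma \ref{four}, translation and dilation,
\begin{equation}\label{phiI}
\phi_I(x)=\int e^{i\xi\cdot x/|I|}d\sigma_I(\xi),\qquad\int(1+|\xi|)^{1/4}d|\sigma_I|(\xi)\le C.
\end{equation}
We discard those $I$ for which $\phi_I$ vanishes on the finite set $\sigma(A)^{m+1}$. Finitely many intervals remain. We may treat the three systems separately, so fix one of them.

{\it Step 3. Step functions.} Divide $I$ into $2^j$ equal intervals, and for $x\in I$ let $\pi_jx$ be the left endpoint of the one that contains $x$. Put $\phi_I^j(x)=\phi_I(\pi_jx_0,\dots,\pi_jx_m)$ on $I^{m+1}$ and $\phi_I^j=0$ elsewhere. Then $\phi_I^0=0$, so
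$$
\phi_I=\sum_{j\ge1}(\phi_I^j-\phi_I^{j-1}).
$$
Each term vanishes on the diagonal. For real $\zeta$,
$$
\big|e^{i\zeta\pi_jx/|I|}-e^{i\zeta\pi_{j-1}x/|I|}\big|\le2(2^{-j}|\zeta|)^{1/4}.
$$
Changing one variable at a time in \eqref{phiI}, we see that $\phi_I^j-\phi_I^{j-1}$ is $C2^{-j/4}$ times an average of products $a_0(x_0)\cdots a_m(x_m)$. Here $|a_i|\le1$, and $a_i$ vanishes off $I$ and is constant on each of the $2^j$ subintervals. These products form a compact subset of a finite-dimensional space, so the average can be taken to be finite.

Fix $j$ and a residue class modulo $j$, and sum $\phi_I^j-\phi_I^{j-1}$ over the intervals $I$ for which $\log_2|I|$ is in this class. Let $\cP_k$ consist of the intervals of our system of length $2^{n_0+jk}$, where $n_0$ is a sufficiently negative member of the class. Take the product of the probability spaces attached to the different $I$, and for each $k$ and $i$ add up the functions $a_i$ attached to the intervals $I\in\cP_k$. The multiple operator integral of our sum then becomes $C2^{-j/4}$ times an expression as in Theorem \ref{model}. The hypothesis of that theorem holds because the symbols vanish on the diagonal.

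There are $j$ residue classes. By Lemma \ref{V}(ii),
$$
\|X\|_\V^{2/3}\le C\sum_{j\ge1}j\,2^{-j/6}\prod_{i=1}^m\|K_i\|_{p_i}^{2/3}.\quad\blacksquare
$$

Formula \eqref{diag} for the diagonal part remains true for all $K_i\in\bS_{p_i}$ by continuity. Approximating the $K_i$ by operators of finite rank, we obtain the following.

\begin{cor}\label{S2}
Suppose that, for some $s$, we have $E_{s-1}(\{\lambda\})K_sE_s(\{\lambda\})=0$ for all $\lambda$. Then $X$ does not depend on the values of $\dg^mf$ on the diagonal. If $f_n\to f$ boundedly, the corresponding operators converge to $X$ in $\bS_2$.
\end{cor}

\section{\bf The trace formula for operator Taylor remainders}

Let $K\in\bS_m$ be self-adjoint and let $B=A+K$. Following \cite[\S\,5]{AP}, for $f\in W^m_\infty$ we put
\begin{equation}\label{def}
\Tp f=T^{B,A,\dots,A}_{\dg^mf}(K,\dots,K).
\end{equation}
Corollary \ref{S2} applies to this operator, because
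\begin{equation}\label{atoms}
E_B(\{\lambda\})KE_A(\{\lambda\})=E_B(\{\lambda\})(B-A)E_A(\{\lambda\})=0.
\end{equation}
For $m=1$ it equals $f(B)-f(A)$, and for $f\in B^m_{\infty1}(\R)$ it is the operator studied in \cite{AP}. For $f\in C_c^\infty$ it equals \eqref{taylor}, by \eqref{der} and \eqref{pert}. If $A$ is bounded, it equals \eqref{taylor} for all $f\in W^m_\infty$. Indeed, the functions \eqref{appr} converge to $f$ locally in the Sobolev space $W_2^m$, so every term of \eqref{taylor} converges in the operator norm. The same approximation shows that $\Tp f$ is self-adjoint for real $f$ and arbitrary $A$.

\begin{thm}\label{main}
Let $m\ge1$, and let $A$ and $K$ be self-adjoint operators with $K\in\bS_m$. Then for every $f\in W^m_\infty$ the operator $\Tp f$ belongs to $\V_0$,
\begin{equation}\label{est}
\big\|\Tp f\big\|_\V\le C\|f^{(m)}\|_\infty\|K\|_m^m,
\end{equation}
and
\begin{equation}\label{Trf}
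\Tr\big(\Tp f\big)=\int_\R f^{(m)}(x)\eta_m(x)\,dx.
\end{equation}
If $f_n\to f$ boundedly, then $\Tp f_n\to\Tp f$ in $\V$. If $f$ is real, then the eigenvalues of $\Tp f$ are $o(1/j)$ and \eqref{pv} holds.
\end{thm}

\begin{cor}
Let $f\in W^m_\infty$. Formula \eqref{tf} holds for each pair $(A,K)$ such that $\Tp f\in\bS_1$. In particular, the maximal class of functions for which \eqref{tf} holds for all pairs consists of those $f$ for which $\Tp f$ is always of trace class.
\end{cor}

When $m\ge2$, we can move $B$ in \eqref{def} away from the first position and apply Theorem \ref{weak}. When $m=1$ this is impossible, and we need two lemmas. We use the following classical properties of Krein's function $\eta_1$ (see \cite{BY}): $\|\eta_1\|_{L^1}\le\|K\|_1$, $|\eta_1|\le\rank K$, and $\eta_1$ vanishes off the convex hull of the spectra of $A$ and $B$.

\begin{lem}\label{one}
If $f$ is Lipschitz and $K\in\bS_1$, then $\|f(B)-f(A)\|_\V\le C\|f'\|_\infty\|K\|_1$.
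\end{lem}

\Pf Let $P_n=E_A([-n,n])$. Then $f(A+P_nKP_n)-f(A)\to f(B)-f(A)$ in $\bS_2$, and these differences involve only bounded parts of $A$. So we may assume that $A$ is bounded. By scaling, let $\|f'\|_\infty=\|K\|_1=1$. Fix $t>0$.

The unitary operators $U_s=e^{isA}e^{-isB}$ satisfy $\|U_s-I\|_1\le|s|$, and so $\|U_s-I\|_2^2\le2|s|$. Put
$$
J=\frac1t\int_0^tU_s\,ds,\qquad Y=I-J,\qquad L=JB-AJ=\frac it(U_t-I).
$$
Then $\|J\|\le1$, $\|Y\|_2^2\le2t$ and $\|L\|_2^2\le2/t$.

Let $g=f*\varphi_{1/t}$ and $h=f-g$. We have $\|g'\|_\infty\le1$, $\|g''\|_\infty\le Ct$, $\|h'\|_\infty\le2$ and $\|h\|_\infty\le C/t$. Since
$$
h(B)-h(A)=T^{A,B}_{\dg h}(L)+Yh(B)-h(A)Y,
$$
we get $\|h(B)-h(A)\|_2\le C/\sqrt t$.

The operator $D=g(B)-g(A)=T^{B,A}_{\dg g}(K)$ is of trace class, and $|\tr D|\le1$. The identity $\dg g(x,y)-\dg g(w,y)=(x-w)\dg^2g(w,x,y)$ gives
$$
JD=T^{A,A}_{\dg g}(JK)+T^{A,B,A}_{\dg^2g}(L,K).
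$$
Substitute $K=L^*+(BY^*-Y^*A)$ in the last term and use the identity $(x-y)\dg^2g(w,x,y)=\dg g(w,x)-\dg g(w,y)$. We obtain
$$
JD=T^{A,A}_{\dg g}(JK-LY^*)+T^{A,B,A}_{\dg^2g}(L,L^*)+T^{A,B}_{\dg g}(L)\,Y^*.
$$
Theorem \ref{weak}, of orders $1$ and $2$, bounds the first two terms in $\V$. The third has trace norm at most $\|L\|_2\|Y\|_2\le2$. Hence $\|JD\|_\V\le C$, and therefore $|\tr JD|\le C$.

By Theorem \ref{weak} again, $\|D\|_{1,\infty}\le C$. So $D=F+Z$ with $\rank F\le t$ and $\|Z\|_2\le C/\sqrt t$. Then $\|YZ\|_1\le C$, and
$$
|\tr YF|=|\tr D-\tr JD-\tr YZ|\le C.
$$
It remains to apply Lemma \ref{V}(iii) to the decomposition
$$
f(B)-f(A)=YF+(JD+YZ)+\big(h(B)-h(A)\big).\quad\blacksquare
$$

\begin{lem}\label{frank}
Suppose that the spectra of $A$ and $B$ lie in $[-\frac12,\frac12]$ and that $\rank K=r$ is finite. Then $\|f(B)-f(A)\|_\V\le Cr\|f'\|_{L^2(-1,1)}$ for every Lipschitz function $f$.
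\end{lem}

\Pf We first show that for Lipschitz functions $h$ with compact support,
\begin{equation}\label{hs}
\|h(B)-h(A)\|_2\le C\big(r\|h\|_{L^2}\|h'\|_{L^2}\big)^{1/2}.
\end{equation}
Let $P_y$ be the Poisson kernel. By the resolvent identity, $P_y(B-s)-P_y(A-s)$ has rank at most $2r$, and its norm is at most $1/(\pi y)$. So the map $u\mapsto(P_y*u)(B)-(P_y*u)(A)$ has norm at most $r/y$ from $L^1$ to $\bS_1$, and at most $2$ from $L^\infty$ to the bounded operators. By interpolation, its norm from $L^2$ to $\bS_2$ is at most $(2r/y)^{1/2}$.

Let $h_j$ be the part of $h$ with frequencies $2^j\le|\xi|<2^{j+1}$. Then $h_j=P_{2^{-j}}*u$ with $\|u\|_{L^2}\le e^2\|h_j\|_{L^2}$. Hence
$$
\|h_j(B)-h_j(A)\|_2\le C(r2^j)^{1/2}\min\big(\|h\|_{L^2},\,2^{-j}\|h'\|_{L^2}\big).
$$
The series $\sum_{j\in\mathbb Z}h_j$ converges to $h$ uniformly, and \eqref{hs} follows by summation.

Now let $\|f'\|_{L^2(-1,1)}\le1$, $t>0$ and $N=\lfloor t/r\rfloor$. Let $p$ be the polynomial such that $p(\cos\vartheta)$ is the $N$th Fourier sum of $f(\cos\vartheta)$. By Parseval's identity, on $(-\frac34,\frac34)$ we have $\|f-p\|_{L^2}\le C/(N+1)$ and $\|p'\|_{L^2}\le C$.

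The range of $F=p(B)-p(A)$ lies in the span of the ranges of $A^iK$, $0\le i<N$, so $\rank F\le Nr\le t$. Moreover, $|\tr F|=|\int p'\eta_1|\le Cr$. Multiply $f-p$ by a fixed smooth cutoff that equals $1$ on $[-\frac12,\frac12]$ and is supported in $(-\frac34,\frac34)$, and apply \eqref{hs}. This gives
$$
\sqrt t\,\|f(B)-f(A)-F\|_2\le C\big(tr/(N+1)\big)^{1/2}\le Cr.\quad\blacksquare
$$

{\bf Proof of Theorem \ref{main}.} It suffices to prove \eqref{est} and the implication
\begin{equation}\label{dom}
f_n\to0\ \text{ boundedly}\quad\Longrightarrow\quad\big\|\Tp f_n\big\|_\V\to0.
\end{equation}
Indeed, the functions \eqref{appr} have trace class remainders and satisfy \eqref{tf}. Passing to the limit, we get $\Tp f\in\V_0$ and \eqref{Trf}. The last assertion then follows from Theorem \ref{eig}.

{\it The case $m=1$.} Inequality \eqref{est} is Lemma \ref{one}. Given $\e>0$, choose a self-adjoint operator $K'$ of finite rank such that $\|K-K'\|_1<\e$ and $K'=PK'P$, where $P$ is the spectral projection of $A$ for a bounded interval. By Lemma \ref{one},
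$$
\|f_n(A+K)-f_n(A+K')\|_\V\le C\e\|f_n'\|_\infty.
$$
Since $f_n'\to0$ locally in $L^2$, Lemma \ref{frank}, rescaled and applied on the range of $P$, gives $\|f_n(A+K')-f_n(A)\|_\V\to0$. This proves \eqref{dom}.

{\it The case $m\ge2$.} For $f\in C_c^\infty$, start from $f(B)-f(A)=T^{A,B}_{\dg f}(K)$. Subtract the terms \eqref{der} one after another, each time applying \eqref{pert} in the second position. This gives
\begin{equation}\label{mid}
\Tp f=T^{A,B,A,\dots,A}_{\dg^mf}(K,\dots,K).
\end{equation}
By \eqref{atoms}, its adjoint and Corollary \ref{S2}, formula \eqref{mid} holds for all $f\in W^m_\infty$. The first and the last operators in it coincide, so \eqref{est} follows from Theorem \ref{weak}.

We claim that $K$ lies in the closed linear span in $\bS_m$ of the operators $E_A(I)K'E_B(J)$, where $K'\in\bS_m$ and $I$, $J$ are disjoint compact intervals. Suppose that $Q\in\bS_{m'}$ annihilates this span, where $m'=m/(m-1)\le2$. Then $E_B(J)QE_A(I)=0$ for all such $I$ and $J$. Since $Q\in\bS_2$, it is concentrated on the diagonal with respect to the product spectral measure on $\bS_2$. This means that
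$$
Q=\sum_\lambda E_B(\{\lambda\})QE_A(\{\lambda\}).
$$
The series is block diagonal, so it converges in $\bS_{m'}$. By the adjoint of \eqref{atoms}, $\tr KQ=0$. The claim follows from the Hahn--Banach theorem.

By Theorem \ref{weak}, in proving \eqref{dom} we may therefore replace the first $K$ in \eqref{mid} by $E_A(I)K'E_B(J)$. We may also multiply the other copies of $K$ on both sides by the relevant spectral projections for a compact interval $\Delta$. Then only the values of the symbol on $I\times J\times\Delta^{m-1}$ matter. Choose $\theta$ as in Lemma \ref{four} that equals $1$ on this box. By that lemma and H\"older's inequality, the trace norm of the resulting operator is at most a constant, independent of $n$, times the $L^2$ norm of $f_n^{(m)}$ on a fixed bounded interval. This norm tends to $0$. \bl

\section{\bf The general trace formula and its special cases}

By \cite[Theorem 6.4]{AP}, there are measures $\nu_t$ on $\R$, weak-$*$ continuous in $t$, such that $\|\nu_t\|\le C\|K\|_m^m$ and
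$$
\tr\Big(\frac{d^m}{dt^m}f(A_t)\Big)=\int_\R f^{(m)}d\nu_t,\qquad f\in C_c^\infty.
$$
For a finite Borel measure $\mu$, put
$$
\mu_{\{A,K\}}=(-1)^m\int\nu_t\,d\mu(t),\qquad\big\langle f(A_t),\mu^{(m)}\big\rangle=(-1)^m\int\frac{d^m}{dt^m}f(A_t)\,d\mu(t).
$$
The general trace formula \cite[Theorem 6.5]{AP} states that
\begin{equation}\label{gen}
\tr\big\langle f(A_t),\mu^{(m)}\big\rangle=\int_\R f^{(m)}d\mu_{\{A,K\}}
\end{equation}
for $f\in B^m_{\infty1}(\R)$. If $\mu$ is absolutely continuous, then so is $\mu_{\{A,K\}}$, see \cite[Theorem 7.3]{AP}.

For $f\in C^m\cap W^m_\infty$ we understand $\frac{d^m}{dt^m}f(A_t)$ to be $m!\,T^{A_t,\dots,A_t}_{\dg^mf}(K,\dots,K)$, in accordance with \eqref{der}.

\begin{thm}
Let $f\in C^m(\R)$ and suppose that $f^{(m)}$ is bounded. Then $\frac{d^m}{dt^m}f(A_t)\in\V_0$ for every $t$, and for every finite Borel measure $\mu$,
$$
(-1)^m\int_\R\Tr\Big(\frac{d^m}{dt^m}f(A_t)\Big)d\mu(t)=\int_\R f^{(m)}d\mu_{\{A,K\}}.
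$$
In particular, \eqref{gen} holds whenever $\int\|\frac{d^m}{dt^m}f(A_t)\|_1\,d|\mu|(t)<\infty$.
\end{thm}

\Pf Fix $t$. For the functions \eqref{appr}, $f_n^{(m)}\to f^{(m)}$ boundedly and locally uniformly. Let $P$ be the spectral projection of $A_t$ for a compact interval $\Delta$. The operator
$$
T^{A_t,\dots,A_t}_{\dg^m(f-f_n)}(PKP,\dots,PKP)
$$
depends only on the restriction of $f-f_n$ to $\Delta$. We may extend this restriction so that its $m$th derivative is constant on each side of $\Delta$. Theorem \ref{weak} then shows that the operator tends to $0$ in $\V$.

Since $PKP\to K$ in $\bS_m$ as $\Delta$ increases to $\R$, the same theorem gives $\frac{d^m}{dt^m}f_n(A_t)\to\frac{d^m}{dt^m}f(A_t)$ in $\V$. So the limit is in $\V_0$, and its principal value trace is $\int f^{(m)}d\nu_t$. Now integrate in $t$. Under the last hypothesis we have a Bochner integral in $\bS_1$, which commutes with the trace. \bl

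\medskip

For the measures used in the applications in \cite{AP}, neither the continuity of $f^{(m)}$ nor any integrability hypothesis is needed.

\begin{thm}\label{BV}
Let $d\mu=g\,dt$, where $g$ has compact support and bounded variation. The map $f\mapsto\langle f(A_t),\mu^{(m)}\rangle$ has a unique extension from $C_c^\infty$ to a map $W^m_\infty\to\V_0$ that is continuous with respect to bounded convergence. For all $f\in W^m_\infty$,
$$
\Tr\big\langle f(A_t),\mu^{(m)}\big\rangle=\int_\R f^{(m)}d\mu_{\{A,K\}}.
$$
In particular, \eqref{gen} holds whenever the operator on its left is of trace class.
\end{thm}

\Pf Let $M$ be the $m$-fold convolution of the indicator function of $[0,1)$, and put $M_{s,h}(t)=h^{-1}M((t-s)/h)$. For $f\in C_c^\infty$,
\begin{align*}
\int M_{s,h}(t)\frac{d^m}{dt^m}f(A_t)\,dt&=h^{-m}\sum_{j=0}^m(-1)^{m-j}\binom mjf(A_{s+jh})\\
&=h^{-m}\sum_{j=0}^m(-1)^{m-j}\binom mj\mathscr T^{(m)}_{A_s,\,jhK}f .
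\end{align*}
By Theorem \ref{main}, the last expression defines a map $W^m_\infty\to\V_0$ that is continuous with respect to bounded convergence. It is bounded by $C\|f^{(m)}\|_\infty\|K\|_m^m$, uniformly in $s$ and $h$. By Lemma \ref{V}(ii), the required extension exists as soon as we can write $g=\sum c_iM_{s_i,h_i}$ in $L^1$ with $\sum|c_i|^{2/3}<\infty$.

The functions $g_k(t)=\sum_lg(2^{-k}l)M(2^kt-l)$ converge to $g$ in $L^1$, and $g_0$ is a finite sum. We have $M(t)=\sum_iw_iM(2t-i)$ with $w_i=2^{1-m}\binom mi$. The $w_i$ with even $i$ add up to $1$, as do those with odd $i$. Hence
$$
g_{k+1}-g_k=\sum_lb_{k,l}M(2^{k+1}t-l),
$$
where $|b_{k,l}|$ is at most the oscillation of $g$ on the interval of radius $m2^{-k}$ centred at $2^{-k-1}l$. So $\sum_l|b_{k,l}|\le C\operatorname{Var}g$, and only $O(2^k)$ of the $b_{k,l}$ are nonzero. The corresponding coefficients $c_i$ are $2^{-k-1}b_{k,l}$. By H\"older's inequality, their contribution to $\sum|c_i|^{2/3}$ is $O(2^{-k/3})$, which is summable.

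Uniqueness and the trace formula follow by passing to the limit along \eqref{appr}, since $\mu_{\{A,K\}}$ is absolutely continuous. \bl

\medskip

The measures in Theorems 7.1, 7.4, 7.6 and 7.7 of \cite{AP} have piecewise polynomial densities with compact support. So Theorem \ref{BV} extends all these results from $B^m_{\infty1}(\R)$ to $W^m_\infty$, with $\Tr$ in place of the trace. This includes the formula for the differences $\sum_j(-1)^{m-j}\binom mjf(A+jK)$. We do not know whether $\langle f(A_t),\mu^{(m)}\rangle$ belongs to $\V_0$ for an arbitrary finite measure $\mu$ and every $f\in C^m\cap W^m_\infty$.

We finish by showing that the class $W^m_\infty$ in Theorem \ref{main} cannot be enlarged.

\medskip

{\bf Example.} Let $f\in C^{m-1}(\R)\setminus W^m_\infty$, and put
$$
r(a,k)=f(a+k)-\sum_{j<m}f^{(j)}(a)k^j/j!.
$$
Suppose that $|r(a,k)|\le c|k|^m$ for all $a$ and all sufficiently small $k$. Then every mollification of $f$ satisfies the same inequality, so its $m$th derivative is bounded by $m!\,c$. This would imply $f\in W^m_\infty$. Hence there are $a_j$ and $k_j$ with
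$$
0<|k_j|^m\le2^{-j}\qquad\text{and}\qquad|r(a_j,k_j)|\ge4^j|k_j|^m.
$$
Let $A$ and $K$ be diagonal operators in which the pair $(a_j,k_j)$ is repeated $N_j=\lfloor2^{-j}|k_j|^{-m}\rfloor$ times. Then $K\in\bS_m$. The operator \eqref{taylor} is diagonal with entries $r(a_j,k_j)$, and $N_j|r(a_j,k_j)|\ge2^{j-1}$. Thus it does not even belong to $\bS_{1,\infty}$.

\end{document}
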